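\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{step}{Step}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Low Gonality Curves on Compact Shimura Surfaces}
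\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Notation and Convention}

The ring of integers of a number field $F$ is $\OO_F$, and $x^\sigma$ is the image of a number, matrix or form $x$ under an embedding $\sigma$. We write $M^H$ for the conjugate transpose of a matrix, and $M^*=\tr(M)-M$ for the adjugate of a $2\times2$ matrix.

Curves are compact and irreducible. Their genus and gonality are those of the normalization. We put $dd^c=2i\partial\bar\partial$, so that $dd^cu=\Delta u\,dx\wedge dy$ in one variable.

The letter $\Omega$ stands for the ball $\BB^2$ or the bidisc $\BB^1\times\BB^1$, with K\"ahler form $\omega$, Riemannian distance $\rho$ and open balls $B_{z,R}$. For a lattice $\Gamma$ acting on $\Omega$, the \emph{short elements} at $z$ at scale $r$ form the finite set
\[
  S_{z,r}:=\{\gamma\in\Gamma:\rho(z,\gamma z)\le r\}.
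\]
This set is symmetric and contains $1$, and $S_{z,r}S_{z,s}\subset S_{z,r+s}$.

\section{Introduction}\label{sec:intro}

Mazur bounded the torsion of elliptic curves over $\QQ$ by determining the rational points of modular curves \cite{Mazur}. Over the function field of a complex curve, uniform boundedness becomes a question about curves of low genus on moduli spaces. When the level structure grows, such curves can often be excluded by the volume estimates of Hwang and To \cite{HT02,HT12}, as in the work of Bakker and Tsimerman \cite{BT16,BT18}.

To bound endomorphism rings, one keeps the level trivial and lets a discriminant grow. The lattices then keep their torsion, and a curve of low genus may pass through many elliptic points. Zhehao Li \cite{Li} treated two families of compact Shimura surfaces of this kind. In this paper we give a short proof of both main theorems of \cite{Li}, with the genus replaced by the gonality.

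The first family consists of compact analogues of Picard modular surfaces.
\begin{equation}\label{picard}\tag{\textbf{CptPicard}}
  \parbox{\dimexpr\linewidth-9em}{\strut
  The field $K$ is totally real, of degree $\ell$ and discriminant $D$, and $F/K$ is a CM extension with embeddings $\sigma_j,\bar\sigma_j$ for $1\le j\le\ell$. The Hermitian form $h$ on $F^3$ has signature $(2,1)$ at $\sigma_1$ and is definite at $\sigma_2,\dots,\sigma_\ell$. The group $\Gamma=\SU(h)\cap\SL_3(\OO_F)$ acts on $\Omega=\BB^2$ through $\sigma_1$, and $X=\Gamma\backslash\Omega$.\strut}
\end{equation}

\begin{theorem}\label{thm:picard}
For every $k\ge1$ there is a constant $D_0(k)$ such that, in the setting \ref{picard} with $D>D_0(k)$, the surface $X$ contains no curve of gonality at most $k$.
\end{theorem}

The second family consists of compact analogues of Hilbert modular surfaces.
\begin{equation}\label{hilbert}\tag{\textbf{CptHilbert}}
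  \parbox{\dimexpr\linewidth-9em}{\strut
  A totally real field $K_0$ of degree $\ell$ is fixed, and $F_0/K_0$ is a CM extension. The field $K$ is a totally real quadratic extension of $K_0$ with absolute discriminant $D$. Put $F=KF_0$, write $x\mapsto x'$ for the involution of $F/F_0$, and choose embeddings $\sigma_1,\dots,\sigma_\ell$ of $F$ extending those of $K_0$. The Hermitian form $h$ on $F^2$ has matrix $J\in\mat_2(F_0)$, has signature $(1,1)$ at $\sigma_1$ and is definite at $\sigma_2,\dots,\sigma_\ell$. An element $\gamma$ of $\Gamma=\SU(h)\cap\SL_2(\OO_F)$ acts on $\Omega=\BB^1\times\BB^1$ as $(\gamma,\gamma')^{\sigma_1}$, and $X=\Gamma\backslash\Omega$.\strut}
\end{equation}

\begin{theorem}\label{thm:hilbert}
For every $k\ge1$ there is a constant $D_0(k,K_0)$ such that, in the setting \ref{hilbert} with $D>D_0(k,K_0)$, the surface $X$ contains only finitely many curves of gonality at most $k$, and all of them are special.
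\end{theorem}

As in \cite[Section 2.1.3]{Li}, both settings assume that there is a definite place. Thus $\ell\ge2$ and $X$ is compact. Special curves are recalled in Definition~\ref{def:special}. A curve of genus $g$ has gonality at most $g+1$ by Riemann--Roch, so taking $k=g+1$ gives \cite[Theorems 1.1 and 1.2]{Li}.

The proof in \cite{Li} bounds the volume of a curve by the Gauss--Bonnet formula, so it has to count the elliptic points on the curve. This takes repulsion statements for elliptic points, elliptic lines, axes and special curves, volume inequalities around each of them, and local computations of discriminants of quaternion orders.

We do not count elliptic points or bound the volume of the curve. We compare two estimates for the first Dirichlet eigenvalue of a ball of radius $R$ in the curve. If the gonality is at most $k$, then on some ball this eigenvalue is $O(k^3/R^2)$, whatever the metric and however many cone points it has. On the other hand, the eigenvalue is bounded below on any ball where $\omega$ has a potential with bounded gradient. For large $D$, the short elements at a point of $\Omega$ preserve a point, a geodesic (one of these in each factor, for the bidisc), or the graph of an isometry of $\BB^1$. Each of these objects comes with an explicit potential. The potentials degenerate only along holomorphic graphs, and these are the special curves.

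No result of \cite{Li} is assumed, but three ideas come from \cite[Section 3]{Li}: small traces lie in a proper subfield, two short elements give a special curve through the Skolem--Noether theorem, and such curves repel each other. The lower bound for the eigenvalue is the integration by parts of Donnelly--Fefferman \cite{DF} and Gromov \cite{Gr91}. Potentials depending on the distance to a graph appear in \cite{HT12,BT16} in the holomorphic case and in \cite{Adachi} in the antiholomorphic case. For the upper bound we pull back a test function from $\PP^1$, following Yang and Yau \cite{YY}; compare Abramovich's bound for the gonality of modular curves \cite{Abr}. The test function combines a choice of disc in the style of Korevaar \cite{Kor}, the study of components of distance spheres in \cite[Appendix 1]{Gr83}, and slicing into bands as in \cite{KPR}. Related decompositions of planar geodesic spaces are given in \cite{JL}.

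The argument of \cite{Li} keeps the degree $\ell$ fixed. For fixed $\ell$, our proof uses only textbook facts. To make the constant in Theorem~\ref{thm:picard} independent of $\ell$ as well, we add one application of Breuillard's height gap theorem \cite{Bre}, following Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}.

\section{Background}\label{sec:background}

Section~\ref{sub:potentials} lists the potentials that we need. Section~\ref{sub:special} attaches special curves to quaternion algebras over $K_0$.

\subsection{Complex hyperbolic balls and potentials}\label{sub:potentials}

We identify the set of negative lines of a Hermitian form of signature $(n,1)$ with the unit ball $\BB^n\subset\CC^n$. Its metric is given by
\begin{equation}\label{eq:distance}
  \omega=-dd^c\log(1-|z|^2),\qquad
  \cosh^2\frac{\rho(y,z)}2=\frac{|1-\sum_i y_i\bar z_i|^2}{(1-|y|^2)(1-|z|^2)}.
\end{equation}
The bidisc carries the Riemannian product metric.

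\begin{lemma}\label{lem:elementary}
If a group of holomorphic isometries of $\BB^n$ preserves a point or a geodesic, then it preserves a smooth function $u$ with $dd^cu=\omega$ and $|du|\le1$.
\end{lemma}
\begin{proof}
We may assume that the point is $0$, or that the geodesic has endpoints $(\pm1,0,\dots,0)$. For the point, take
\[
  u=-\log(1-|z|^2)=2\log\cosh\frac{\rho(0,z)}2.
\]
For the geodesic, take $u=\log|1-z_1^2|-\log(1-|z|^2)$. This is the mean of the Busemann functions $\log\bigl(|1\mp z_1|^2/(1-|z|^2)\bigr)$ of the two endpoints, so it is $1$-Lipschitz. An isometry preserving the geodesic changes $u$ by a constant, and this constant is zero because $u$ vanishes on the geodesic.
\end{proof}

Let $G\subset\BB^1\times\BB^1$ be the graph of an isometry $b$ of $\BB^1$. Put
\[
  u_G:=8\log\cosh\frac{\rho(\cdot,G)}{\sqrt2},\qquad
  w_G:=\begin{cases}\min(1,\rho(\cdot,G))&\text{if $b$ is holomorphic,}\\ 1&\text{if $b$ is antiholomorphic.}\end{cases}
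\]

\begin{lemma}\label{lem:graph}
The function $u_G$ is smooth, and it satisfies $dd^cu_G\ge w_G^2\,\omega$ and $|du_G|\le6w_G$.
\end{lemma}
\begin{proof}
Let $t=\tanh(\rho(\cdot,G)/\sqrt2)$. Since $\tanh$ is concave on $[0,\infty)$ and $\tanh(1/\sqrt2)>1/2$, we have $t\le\min(1,\rho(\cdot,G))\le2t$. In particular $|du_G|\le4\sqrt2\,t\le6w_G$.

For the other claims we may assume that $b(z)=\bar z$ or $b(z)=z$. The point of $G$ nearest to $z=(z_1,z_2)$ corresponds to the midpoint of $bz_1$ and $z_2$, so $\rho(z,G)/\sqrt2=\rho(bz_1,z_2)/2$. If $b(z)=\bar z$, then \eqref{eq:distance} gives
\[
  u_G=4\log\frac{|1-z_1z_2|^2}{(1-|z_1|^2)(1-|z_2|^2)},
\]
and so $dd^cu_G=4\omega$. If $b(z)=z$, it gives
\[
  u_G=4\log(1+e^s),\qquad e^s=\frac{|z_1-z_2|^2}{(1-|z_1|^2)(1-|z_2|^2)}.
\]
Outside $G$ we have $dd^cs=\omega$. As $\log(1+e^s)$ is convex in $s$,
\[
  dd^cu_G\ge\frac{4e^s}{1+e^s}\,\omega=4t^2\omega\ge w_G^2\,\omega.
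\]
The inequality extends over $G$ by continuity.
\end{proof}

\subsection{Quaternion algebras and special curves}\label{sub:special}

In the setting \ref{hilbert}, let
\[
  A:=\{M\in\mat_2(F):M^HJ=JM^*\}.
\]
This set is stable under $M\mapsto M'$, and $\Gamma$ consists of the elements of $A\cap\mat_2(\OO_F)$ of determinant $1$. In a basis where $J$ is a multiple of $\mathrm{diag}(1,\delta)$, the elements of $A$ are the matrices
\[
  \begin{pmatrix}a&-\delta\bar c\\ c&\bar a\end{pmatrix},\qquad a,c\in F.
\]
So $A$ is a quaternion algebra over $K$ with reduced trace $\tr$ and reduced norm $\det$. It is split at the real places where $h$ is indefinite and ramified at the other real places. In particular it is a division algebra.

The group $A^\times$ acts on $\BB^1$ through $A\otimes_{K,\sigma_1}\RR\cong\mat_2(\RR)$ and the usual isometric action of $\GL_2(\RR)$ on the hyperbolic plane. If $\det B^{\sigma_1}>0$, then $B$ acts by the M\"obius transformation $B^{\sigma_1}$. Otherwise it acts antiholomorphically, sending a negative line $z$ to $(B^{\sigma_1}z)^\perp$.

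\begin{definition}[{\cite[Section 2.3.3]{Li}}]\label{def:special}
A curve in $X$ is \emph{special} if it is the image of the graph of a M\"obius transformation $B^{\sigma_1}$ of $\BB^1$, where $B\in A^\times\cap\mat_2(\OO_F)$ and $B'=B^*$.
\end{definition}

A \emph{$K_0$-form} of $A$ is a $K_0$-subalgebra $Q$ for which $Q\otimes_{K_0}K\to A$ is an isomorphism. It is a quaternion division algebra over $K_0$. Hence $\tr Q\subset K_0$ and $Q^*=Q$, and any two noncommuting elements of $Q$ generate it.

\begin{lemma}\label{lem:form}
Each $K_0$-form $Q$ determines the graph $G_Q$ of an isometry of $\BB^1$, in such a way that $\gamma G_Q=G_{\gamma Q\gamma^{-1}}$ for $\gamma\in\Gamma$. In particular $\Gamma\cap Q$ preserves $G_Q$. The isometry is induced by an element $B\in A^\times\cap\mat_2(\OO_F)$ with $B'=B^*$.
\end{lemma}
\begin{proof}
The map $Q\to A$, $M\mapsto M'$, extends $K$-linearly to an automorphism of $A$. By the Skolem--Noether theorem,
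\[
  L:=\{B\in A:M'B=BM\text{ for all }M\in Q\}
\]
is a line over $K$. Its nonzero elements all induce the same isometry, and we let $G_Q$ be its graph. Replacing $Q$ by $\gamma Q\gamma^{-1}$ replaces $L$ by $\gamma'L\gamma^{-1}$, and hence $G_Q$ by $\gamma G_Q$.

Applying both involutions to $M'B=BM$ gives $(B')^*M^*=(M^*)'(B')^*$. Thus $B\mapsto(B')^*$ is a semilinear involution of $L$. By Hilbert's Theorem 90 it fixes some $B\ne0$, and we multiply $B$ by a positive integer to make its entries integral.
\end{proof}

\section{Geometry of short elements}\label{sec:short}

This section contains the arithmetic part of the proof. We show that for large $D$ the short elements at any point preserve one of the objects of Section~\ref{sub:potentials}. Both cases use the following consequence of the Cartan decomposition:
\begin{equation}\label{eq:eigen}
  \text{if $\gamma\in\SU(n,1)$ and $\rho(z,\gamma z)\le r$, every eigenvalue of $\gamma$ has modulus at most $e^{r/2}$.}
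\end{equation}
Indeed, we may conjugate so that $z=0$, and then the operator norm of $\gamma$ is $e^{\rho(0,\gamma0)/2}$.

\subsection{Short elements in \ref{picard}}

Fix a partition of $\SU(3)$ into $m_0$ sets of diameter less than $1$ for the Hilbert--Schmidt norm, and put $m=m_0^{\ell-1}$.

\begin{proposition}\label{prop:finite}
In the setting \ref{picard}, let $r>0$ and suppose that $D>(12e^{mr})^{\ell(\ell-1)}$. Then each $S_{z,r}$ generates a finite group, and so fixes a point of $\BB^2$.
\end{proposition}
\begin{proof}
Suppose that $S=S_{z,r}$ generates an infinite group. Then $\{1\}\subsetneq S\subsetneq S^2\subsetneq\cdots$, so $S^m$ has more than $m$ elements. After a choice of orthonormal bases, $\sigma_2,\dots,\sigma_\ell$ each embed $\Gamma$ in $\SU(3)$. By the pigeonhole principle there are $\gamma_1\ne\gamma_2$ in $S^m$ with $\|\gamma_1^{\sigma_j}-\gamma_2^{\sigma_j}\|<1$ for all $j\ge2$. Put
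\[
  \gamma=\gamma_1^{-1}\gamma_2\in S_{z,2mr},\qquad q=6-\tr\gamma-\overline{\tr\gamma}\in\OO_K.
\]
For $j\ge2$ we have $q^{\sigma_j}=\|\gamma_1^{\sigma_j}-\gamma_2^{\sigma_j}\|^2\in(0,1)$. The norm of $q$ is a nonzero integer, so $|q^{\sigma_1}|>1$. Hence no other embedding of $K$ agrees with $\sigma_1$ on $\QQ(q)$, which means that $\QQ(q)=K$. By \eqref{eq:eigen}, every conjugate of $q$ lies within $6e^{mr}$ of $6$. Therefore
\[
  D\le\prod_{i<j}(q^{\sigma_i}-q^{\sigma_j})^2\le(12e^{mr})^{\ell(\ell-1)},
\]
a contradiction.
\end{proof}

This suffices for fixed $\ell$. For large $\ell$ we use the following result.

\begin{theorem*}[{Breuillard \cite[Corollary 1.7]{Bre}}]
There are absolute constants $N\ge1$ and $\varepsilon>0$ with the following property. If a finite set $S\subset\GL_3(\overline\QQ)$ contains $1$ and generates a group that is not virtually solvable, then some element of $S^N$ has an eigenvalue of absolute logarithmic Weil height greater than $\varepsilon$.
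\end{theorem*}

The next statement is a case of the arithmetic Margulis lemma \cite[Theorem 3.1]{FHR}, and we follow the proof given there.

\begin{proposition}\label{prop:degree}
In the setting \ref{picard}, let $r>0$ and suppose that $\ell>Nr/\varepsilon$. Then each $S_{z,r}$ preserves a point or a geodesic of $\BB^2$.
\end{proposition}
\begin{proof}
An eigenvalue $\lambda$ of an element of $S_{z,Nr}$ is an algebraic integer, so its height is the mean of $\log^+|\lambda^\tau|$ over the embeddings $\tau$ of $F(\lambda)$. Those above a definite place contribute $0$. The others make up a proportion $1/\ell$, and each contributes at most $Nr/2$ by \eqref{eq:eigen}. The height is thus less than $\varepsilon$, so $S_{z,r}$ generates a virtually solvable group.

Since $\Gamma$ is cocompact and $\BB^2$ is negatively curved, such a subgroup is virtually cyclic \cite[Chapter II.7]{BH}. If it is finite, it fixes a point. Otherwise it preserves the axis of a normal infinite cyclic subgroup.
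\end{proof}

\subsection{Short elements in \ref{hilbert}}

Let $Q_{z,r}\subset A$ be the $K_0$-algebra generated by $S_{z,r}$.

\begin{lemma}\label{lem:order}
In the setting \ref{hilbert}, let $r>0$ and let $D$ be large in terms of $r$ and $K_0$. Then every noncommutative $Q_{z,r}$ is a $K_0$-form of $A$. Moreover, it has an $\OO_{K_0}$-order $\oo\subset\mat_2(\OO_F)$ whose isomorphism class lies in a finite list depending only on $r$ and $K_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:eigen}, the trace of an element of $S_{z,3r}$ is an algebraic integer of degree at most $2\ell$ whose conjugates have modulus at most $2e^{3r/2}$. There are finitely many such integers. Those outside $K_0$ generate finitely many extensions of $K_0$, and for large $D$ the field $K$ is not among them. So all these traces lie in a fixed finite subset of $\OO_{K_0}$.

Choose noncommuting $\gamma_1,\gamma_2\in S_{z,r}$. As $A$ is a division algebra, $A=K[\gamma_1]\oplus K[\gamma_1]\gamma_2$. Hence $(e_1,\dots,e_4)=(1,\gamma_1,\gamma_2,\gamma_1\gamma_2)$ is a $K$-basis of $A$. Let $t_1,t_2,t_3$ be the traces of $\gamma_1,\gamma_2,\gamma_1\gamma_2$. The Cayley--Hamilton identity and its polarization give
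\[
  \gamma_i^2=t_i\gamma_i-1,\qquad
  \gamma_1\gamma_2+\gamma_2\gamma_1=t_1\gamma_2+t_2\gamma_1+t_3-t_1t_2.
\]
So $\oo=\bigoplus_i\OO_{K_0}e_i$ is a ring. Its multiplication table is determined by $(t_1,t_2,t_3)$, for which there are finitely many choices, and $Q=K_0\oo$ is a $K_0$-form contained in $Q_{z,r}$.

Finally, let $\gamma\in S_{z,r}$. Then $\tr(\gamma e_i)\in K_0$ for all $i$, and the matrix $(\tr(e_ie_j))$ lies in $\GL_4(K_0)$. So the coordinates of $\gamma$ lie in $K_0$, and $Q_{z,r}=Q$.
\end{proof}

\begin{proposition}\label{prop:repulsion}
In the setting \ref{hilbert}, let $r>0$ and let $D$ be large in terms of $r$ and $K_0$. Consider the graphs $G_Q$, where $Q$ runs over the noncommutative algebras $Q_{z,r}$ with $z\in\Omega$. Each has a cocompact stabilizer in $\Gamma$, and any two distinct ones are at distance at least $3r$.
\end{proposition}
\begin{proof}
Let $Q$ be one of these algebras, and let $\oo$ be its order from Lemma~\ref{lem:order}. The group $\oo^1$ of elements of norm one lies in $\Gamma\cap Q$. As $Q$ is a division algebra over a totally real field and splits at exactly one real place, $\oo^1$ acts on the first factor $\BB^1$ as a cocompact Fuchsian group \cite[Theorem 8.1.2]{MR}. It therefore acts cocompactly on $G_Q$.

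A cocompact Fuchsian group contains a noncommuting pair, and every point of $\BB^1$ is moved a bounded distance by some conjugate of this pair. By Lemma~\ref{lem:order} and the Skolem--Noether theorem, only finitely many groups $\oo^1$ occur, up to conjugation by isometries of $\BB^1$. Hence there is $r_1=r_1(r,K_0)$ such that, for every $y\in G_Q$, the set $S_{y,r_1}$ contains two noncommuting elements of $Q$. In other words, $Q\subset Q_{y,r_1}$.

Suppose now that $y\in G_Q$ is at distance less than $3r$ from another such graph $G_{\tilde Q}$. Then $Q$ and $\tilde Q$ both lie in $Q_{y,r_1+6r}$. For large $D$, Lemma~\ref{lem:order} at scale $r_1+6r$ shows that this algebra has dimension $4$ over $K_0$. Thus $Q=\tilde Q$.
\end{proof}

\section{Gonality bounds}\label{sec:gonality}

We now show that potentials on large balls force curves to have large gonality. This section uses no arithmetic.

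\subsection{Test functions on the sphere}

We identify a conformal metric $\lambda^2|dt|^2$ on a compact Riemann surface with its area form. We call it \emph{admissible} if it is continuous and positive outside a finite set of singular points, and if $\lambda=O(|t|^{a-1})$ for some $a>0$ in a coordinate centered at each of them. Its area is then finite. Its path metric is finite and induces the usual topology, so shortest paths exist. The energy $\En(\chi)=\int|\nabla\chi|^2\,dx\,dy$ of a Lipschitz function depends only on the conformal structure.

\begin{lemma}\label{lem:test}
Let $\mu$ be an admissible metric on $\PP^1$, let $P$ be a finite set containing its singular points, and let $W>0$. There is a Lipschitz function $\chi$ that vanishes near $P$, has support of $\mu$-diameter at most $42W$, and satisfies
\[
  \En(\chi)<\frac{12}{W^2}\int\chi^2\mu.
\]
\end{lemma}
\begin{proof}
After rescaling $\mu$ we may assume that $W=1$.
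\setcounter{step}{0}

\begin{step}
\textit{A test function with support of bounded area.}
We find a set $E$ of area at most $36$, either a closed disc or all of $\PP^1$, and a Lipschitz function $\varphi$ on $\PP^1$ supported in $E$, such that
\begin{equation}\label{eq:phi}
  \En(\varphi)<3\pi\int\varphi^2\mu.
\end{equation}
If the total area is at most $1$, take $E=\PP^1$ and $\varphi=1$. Otherwise let $\alpha(r)$ be the supremum of the $\mu$-areas of Euclidean discs of radius $r$ in $\CC\subset\PP^1$. It tends to $0$ with $r$ and exceeds $1$ for large $r$, so $\alpha(r)\le1<\alpha(2r)$ for some $r$. Choose a disc of radius $2r$ and area greater than $1$, and let $E$ be the concentric closed disc of radius $4r$. Then $E$ is covered by $36$ squares of side $4r/3$, each of which lies in a disc of radius $r$. Let $\varphi$ equal $1$ on the smaller disc and decrease linearly in the radius to $0$ on $\partial E$. Its energy is $3\pi$, which gives \eqref{eq:phi}.

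We may also assume that $\varphi$ vanishes near $P$. Indeed, the usual logarithmic cutoffs around $P$ take values in $[0,1]$, tend to $1$ outside $P$, and have energy tending to $0$. Multiplying by a suitable one preserves the strict inequality \eqref{eq:phi}.
\end{step}

\begin{step}
\textit{Components of bands have bounded diameter.}
Give $E$ its own path metric, which dominates that of $\PP^1$. Fix $p\in E$ and let $v$ be the distance from $p$. We claim that, for $j\in\ZZ$, every component $U$ of the band $\{|v-j|<1\}\subset E$ has diameter at most $42$.

This is clear if $j\le2$, so let $j\ge3$. Outside $P$ the function $v$ is locally Lipschitz, with $|dv|_\mu\le1$ almost everywhere. By the coarea formula, there is $t\in(j-2,j-1)$ such that $\{v=t\}$ has one-dimensional Hausdorff measure at most $36$. Let $V$ be the component of $\{v>t\}$ containing $U$. A shortest path from a point of $E\setminus V$ to $p$ never enters $V$, because $v$ decreases along it. So $E\setminus V$ is connected.

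The disc and the sphere are unicoherent: if either is the union of two closed connected sets, then their intersection is connected. Hence $\overline V\cap(E\setminus V)$ is a connected subset of $\{v=t\}$. The diameter of a connected set is at most its one-dimensional Hausdorff measure, which is here at most $36$. A shortest path from a point of $U$ to $p$ meets this set after length less than $3$. Thus $U$ has diameter at most $3+36+3$.
\end{step}

\begin{step}
\textit{Localization to one component.}
Let $\tau_j=\cos(\pi(v-j)/2)$ on the $j$-th band and $\tau_j=0$ on the rest of $E$. Then $\sum_j\tau_j^2=1$, and $\sum_j|d\tau_j|_\mu^2\le\pi^2/4$ almost everywhere. For each $j$ and each component $U$ of the $j$-th band, let $\chi_{j,U}$ be $\varphi\tau_j$ on $U$ and $0$ elsewhere. These functions are Lipschitz and vanish near $P$, and their squares add up to $\varphi^2$. Since $\sum_j\tau_j\,d\tau_j=0$, the cross terms in their energies cancel, and
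\[
  \sum_{j,U}\En(\chi_{j,U})\le\En(\varphi)+\frac{\pi^2}4\int\varphi^2\mu
  <12\int\varphi^2\mu=12\sum_{j,U}\int\chi_{j,U}^2\,\mu.
\]
Here we used \eqref{eq:phi} and $3\pi+\pi^2/4<12$.
\end{step}
So one of the functions $\chi_{j,U}$ has the required properties.
\end{proof}

\subsection{Potentials and gonality}

Let $X=\Gamma\backslash\Omega$ be as in either setting. A \emph{weight} is a continuous $\Gamma$-invariant function $w\colon\Omega\to[0,1]$. The weighted ball $B^w_{z,R}$ is the open set of endpoints of paths from $z$ with $\int w\,ds<R$.

\begin{definition}\label{def:potential}
A \emph{$w$-potential} on an open subset of $\Omega$ is a smooth function $u$ that takes equal values at $\Gamma$-equivalent points of this subset and satisfies
\[
  dd^cu\ge w^2\omega,\qquad |du|\le6w.
\]
\end{definition}

If $y$ and $\gamma y$ both lie in $B_{z,R}$, then $\gamma\in S_{z,2R}$. So on $B_{z,R}$ the condition on equivalent points holds for every function on $\Omega$ that is invariant under $S_{z,2R}$.

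\begin{proposition}\label{prop:criterion}
Let $k\ge1$ and $R=4000k^{3/2}$. Suppose that $w$ is a weight such that every $B^w_{z,R}$ carries a $w$-potential. Then $w$ has infinitely many zeros on every curve $C\subset X$ of gonality at most $k$.
\end{proposition}
\begin{proof}
Suppose that $w$ has finitely many zeros on $C$. Let $\Sigma$ be the normalization of $C$, and let $Y$ be the normalization of an irreducible component of the preimage of $C$ in $\Omega$. Then $\Sigma$ is the quotient of $Y$ by the stabilizer of that component, so $Y\to\Sigma$ is a Galois covering branched over a finite set. This includes the case where $C$ consists of elliptic points. The pullback of $w^2\omega$ to $Y$ descends to a conformal metric $\theta$ on $\Sigma$. It is admissible: it has finitely many zeros, and $\lambda=O(|t|^{1/e-1})$ at a branch point of order $e$.

Paths in $\Sigma$ lift to $Y$. So every open $\theta$-ball of radius $R$ in $\Sigma$ maps into the image in $X$ of some $B^w_{z,R}$. The $w$-potential then induces a function $u$ on the $\theta$-ball. Outside the finite set $P_0$ of branch points and zeros of $\theta$, this function is smooth, with $dd^cu\ge\theta$ and $|du|_\theta\le6$. Let $\psi$ be a Lipschitz function with compact support in the ball, vanishing near $P_0$. Integration by parts and the Cauchy--Schwarz inequality give
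\[
  \int\psi^2\theta\le\int\psi^2\,dd^cu=-2\int\psi\,\langle d\psi,du\rangle_\theta\,\theta
  \le12\Bigl(\int\psi^2\theta\Bigr)^{1/2}\En(\psi)^{1/2},
\]
and therefore
\begin{equation}\label{eq:lower}
  \int\psi^2\theta\le144\,\En(\psi).
\end{equation}

Now take a nonconstant map $f\colon\Sigma\to\PP^1$ of degree at most $k$. Let $\mu=f_*\theta$ be the sum of the area forms over the sheets of $f$. It is admissible, and $f^*\mu\ge\theta$. Apply Lemma~\ref{lem:test} with $W=42\sqrt k$ and $P\supset f(P_0)$, and put $\psi=\chi\circ f$. Then
\begin{equation}\label{eq:upper}
  \En(\psi)\le k\,\En(\chi)<\frac{12k}{W^2}\int\chi^2\mu=\frac1{147}\int\psi^2\theta.
\end{equation}

Fix $x$ in the support of $\chi$. Lifting a path through $f$ does not increase its length, so the support of $\psi$ lies in the union of the closed $\theta$-balls of radius $42W$ around the points of $f^{-1}(x)$. There are at most $k$ such balls. Each component of their union thus has diameter at most $84kW<R$, and \eqref{eq:lower} applies to the part of $\psi$ supported on it. Summing over the components gives \eqref{eq:lower} for $\psi$ itself, which contradicts \eqref{eq:upper}.
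\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Fix $k$ and put $R=4000k^{3/2}$. In each setting it remains to choose a weight and to find a potential on every weighted ball of radius $R$.

\subsection{Proof of Theorem~\ref{thm:picard}}

Take $w=1$ and $r=2R$. Proposition~\ref{prop:degree} applies to all but finitely many degrees $\ell$. Choose $D_0(k)$ so that Proposition~\ref{prop:finite} applies to the remaining degrees whenever $D>D_0(k)$. Then every $S_{z,2R}$ preserves a point or a geodesic, and Lemma~\ref{lem:elementary} gives a $w$-potential on $B^w_{z,R}=B_{z,R}$. Since $w$ has no zeros, Proposition~\ref{prop:criterion} shows that $X$ contains no curve of gonality at most $k$. \qed

\subsection{Proof of Theorem~\ref{thm:hilbert}}
\setcounter{step}{0}

Let $D$ be large enough for Lemma~\ref{lem:order} and Proposition~\ref{prop:repulsion} to hold with $r=2R$.

\begin{step}
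\textit{The weight.}
Let $\mathcal Z$ be the set of holomorphic graphs among the $G_Q$, where $Q$ runs over the noncommutative algebras $Q_{z,2R}$. Let $Z\subset\Omega$ be their union. The set $\mathcal Z$ is $\Gamma$-invariant by Lemma~\ref{lem:form}. By Proposition~\ref{prop:repulsion}, its members have cocompact stabilizers and are at distance at least $6R$ from one another. Only finitely many of them meet a given compact set, and $X$ is compact, so they fall into finitely many orbits. By Lemma~\ref{lem:form}, the image of $Z$ in $X$ is therefore a finite union of special curves. Put
\[
  w=\min(1,\rho(\cdot,Z)),
\]
with $\rho(\cdot,Z)=\infty$ if $Z$ is empty.
\end{step}

\begin{step}
\textit{Potentials near $Z$.}
Suppose that $\rho(z,G)<2R$ for some $G\in\mathcal Z$, and let $T=\{\rho(\cdot,G)<3R\}$. On $T$ the nearest member of $\mathcal Z$ is $G$, so $w=w_G$. In particular $w=1$ where $2R\le\rho(\cdot,G)<3R$, and hence $B^w_{z,R}\subset T$. If $y$ and $\gamma y$ lie in $T$, then $\rho(G,\gamma G)<6R$, so $\gamma G=G$ and $u_G(\gamma y)=u_G(y)$. By Lemma~\ref{lem:graph}, $u_G$ is a $w$-potential on $T$.
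\end{step}

\begin{step}
\textit{Potentials far from $Z$.}
Suppose that $\rho(z,Z)\ge2R$. Then $w=1$ on $B_{z,R}$, and $B^w_{z,R}=B_{z,R}$.

If $Q=Q_{z,2R}$ is noncommutative, then $S_{z,2R}$ preserves $G=G_Q$. This graph is antiholomorphic or belongs to $\mathcal Z$. In both cases $w_G=1$ on $B_{z,R}$, so $u_G$ is a $w$-potential there.

Otherwise the elements of $S_{z,2R}$ commute. We claim that they preserve a point or a geodesic in each factor. This is clear if $S_{z,2R}\subset\{\pm1\}$. If $\gamma\in S_{z,2R}$ is not $\pm1$, then $\tr\gamma\ne\pm2$, since $(\gamma\mp1)^2\ne0$ in the division algebra $A$. So in each factor $\gamma$ is elliptic or hyperbolic, and $S_{z,2R}$ preserves its fixed point or its axis. Lemma~\ref{lem:elementary} now gives an invariant function on each factor. Their sum $u$ satisfies $dd^cu=\omega$ and $|du|\le\sqrt2$, so it is a $w$-potential on $B_{z,R}$.
\end{step}

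By Proposition~\ref{prop:criterion}, a curve of gonality at most $k$ meets the image of $Z$ in infinitely many points. It is therefore one of the finitely many special curves found in Step~1. \qed

\end{document}
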